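\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{Classification of Smooth Dynamical Systems on Sets of Full Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every orbit equivalence relation becomes Borel once a null set is removed. We ask when it also acquires complete invariants. This is known for locally compact groups, and we prove an analogue for diffeomorphism groups. Given any Borel probability measure on the diffeomorphisms of a closed manifold $M$, the relation of being $C^r$ conjugate for every $r$ is classified on a conull set by countable sets of reals. The same holds for flows, tensor fields, and any other Borel action of $\Diff^k(M)$. The reason is a normal form theorem: if $1\le s<l-\dim M$, then almost every system is $C^s$ conjugate to a normal form, which depends on the system in a Borel way and takes countably many values on each $C^l$ conjugacy class. The loss of $\dim M$ derivatives is sharp, since for $s>l-\dim M$ the conclusion fails. It also fails when measure is replaced by Baire category. In particular, a relation that Hjorth's turbulence shows to be unclassifiable can be classifiable almost everywhere for every measure.
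\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Borel Canonization to Classification}

Kanovei, Sabok and Zapletal \cite{ksz} proposed measuring an equivalence relation by how simple it can be made on a large set. They showed that an orbit equivalence relation of a Polish group is Borel on an $I$-positive set for every proper $\sigma$-ideal $I$. Drucker \cite{drucker} and Chan \cite{chan} used large cardinals to extend this to all analytic equivalence relations with Borel classes, and Chan and Magidor \cite{chan-magidor} extended it to relations in $L(\R)$.

Being Borel is only a first step towards being understood. In a classification problem one wants complete invariants, and many Borel relations have none of any reasonable kind. The usual standard is classification by countable structures. We need a version for a pair of relations.

\begin{defn}
Let $E\subseteq F$ be equivalence relations on a standard Borel space $X$, and let $B\subseteq X$ be Borel. An \emph{$(E,F)$-classification on $B$} is a Borel map $\theta$ from $B$ to the space of countable structures of some countable language, such that for $x,y\in B$,
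\[
x\mathrel{E}y\ \Rightarrow\ \theta(x)\cong\theta(y)\ \Rightarrow\ x\mathrel{F}y .
\]
If $E=F$, we say that $E$ is \emph{classifiable on $B$}. We add the words \emph{by countable sets} in the special case where $\theta(x)$ is a sequence in a standard Borel space and $\cong$ is equality of ranges.
\end{defn}

\begin{problem}\label{main-problem}
Which orbit equivalence relations are classifiable on a conull set, for every Borel probability measure?
\end{problem}

The measure is arbitrary and need not be related to the action. For locally compact groups the answer is always positive: Feldman, Hahn and Moore \cite{fhm} found countable sections modulo null sets for nonsingular actions, and Kechris \cite{kechris-sections} removed the measure altogether. For infinite dimensional connected groups, the best known results are negative. A turbulent action is not classifiable on any comeager set \cite{hjorth}, and concentration of measure gives similar obstructions for measures \cite[Chapter 3]{lz}. Dynamical systems and diffeomorphism groups have their own anti-classification theorems; see \cite{fg,hv} and the problem list \cite{questions}.

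We give a positive answer for smooth dynamics. Throughout, $M$ is a closed smooth manifold of dimension $d\ge1$, and $\Diff^k(M)$ is the Polish group of its $C^k$ diffeomorphisms. Let $X$ be a Borel $\Diff^k(M)$-space, where $k\ge 1$ is an integer. For $k\le s\le\infty$, write $x\sim_s y$ if $y=hx$ for some $C^s$ diffeomorphism $h$. Non-integer values of $s$ refer to H\"older classes. Write
\[
x\sim_{<\infty}y\iff x\sim_r y\text{ for every integer }r\ge k.
\]
The main example is $\Diff^1(M)$ acting on itself by conjugation, with a measure carried by $\Diff^\infty(M)$. Other examples are the spaces of flows, continuous tensor fields, plane fields, probability measures and closed subsets of $M$.

\subsection{Normal Forms}

A countable section chooses countably many representatives inside each orbit. For diffeomorphism groups that is too much to ask, so we let the representatives lie in a larger class.

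\begin{defn}
Let $\Gamma$ be a Polish group, $X$ a Borel $\Gamma$-space, and $F$ an equivalence relation containing the orbit equivalence relation $E_\Gamma$. A \emph{normal form map for $(\Gamma,F)$} on a Borel set $B$ is a Borel map $\pi:B\to X$ such that for every $x\in B$:
\begin{enumerate}
\item $\pi(x)\mathrel{F}x$;
\item $\pi[B\cap\Gamma x]$ is countable.
\end{enumerate}
\end{defn}

The countable set $\pi[B\cap\Gamma x]$ depends only on the $\Gamma$-orbit of $x$, and it determines the $F$-class of $x$.

\subsection{Results}

Section 2 collects the tools we use. In section 3 we define what it means for a probability measure on a Polish group $G$ to have \emph{continuous densities} with respect to a subgroup $\Gamma$. Such a measure can take the place of Haar measure:

\begin{thm}\label{abstract}
Let $\Gamma\subseteq G$ be Polish groups with continuous inclusion. Let $\lambda$ be a probability measure on $G$ with continuous $\Gamma$-densities, and let $D\subseteq G$ be a $\lambda$-conull Borel set. For every Borel $G$-space $X$ and every Borel probability measure $\mu$ on $X$, there is a normal form map $\pi$ for $(\Gamma,E_G)$ on a $\mu$-conull Borel set, with $\pi(x)\in D^{-1}x$.
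\end{thm}

There is no assumption on stabilizers, and the orbit equivalence relations need not be Borel. In section 4 we construct such measures on diffeomorphism groups, and obtain our two main theorems.

\begin{thm}\label{normal-forms}
Let $k,l$ be integers and $s$ a real number with $1\le k\le s<l-d$. For every Borel $\Diff^k(M)$-space $X$ and every Borel probability measure $\mu$ on $X$, there is a normal form map for $(\Diff^l(M),\sim_s)$ on a $\mu$-conull Borel set.
\end{thm}

\begin{thm}\label{classification}
For every Borel $\Diff^k(M)$-space $X$ and every Borel probability measure $\mu$ on $X$, the relation $\sim_{<\infty}$ is classifiable by countable sets on a $\mu$-conull Borel set.
\end{thm}

In $\sim_{<\infty}$ the conjugating map may depend on $r$. It can be chosen independently of $r$ when the symmetries of the system are smooth, for instance when its centralizer in some $\Diff^r(M)$ consists of its powers.

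\begin{cor}\label{smooth-conjugacy}
Let $\mu$ be a Borel probability measure on $\Diff^\infty(M)$. Assume that for almost every $f$ there is a finite $r$ such that all $C^r$ diffeomorphisms commuting with $f$ are $C^\infty$. Then $C^\infty$ conjugacy is classifiable by countable sets on a $\mu$-conull Borel set.
\end{cor}

Section 5 gives counterexamples, all for the conjugation action. The first shows that the null set cannot be avoided, and that the null ideal cannot be replaced by an arbitrary proper ideal, as it can for Borel canonization.

\begin{thm}\label{category}
There is a ccc $\sigma$-ideal $I$ on $\Diff^\infty(M)$ such that no $I$-positive Borel set has a $(\sim_\infty,\sim_1)$-classification. In particular, $\sim_{<\infty}$ is not classifiable on $\Diff^\infty(M)$.
\end{thm}

The second shows that $l-d$ is the exact threshold in theorem \ref{normal-forms}.

\begin{thm}\label{loss}
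Let $l$ be an integer, $1\le s\le l$ and $s>l-d$. There is a Borel probability measure on $\Diff^\infty(M)$ such that no Borel set of positive measure has a $(\sim_l,\sim_s)$-classification. In particular, theorem \ref{classification} is false for $C^l$ conjugacy with $l$ fixed.
\end{thm}

The threshold has a simple explanation. At scale $1/N$ a diffeomorphism has about $N^d$ degrees of freedom. A $C^l$ perturbation moves each of them by $N^{-l}$, while a $C^s$ change of coordinates can round each of them to a grid of mesh $N^{-s}$. A random grid notices the perturbation with probability about $N^{d+s-l}$. Along geometric scales this is summable exactly when $s<l-d$.

Our invariants depend on the measure and come from a random choice, so they are not explicit. The proofs take place in ZFC, and they draw on several earlier ideas. Measures on $\Diff^k(M)$ that are quasi-invariant under smoother diffeomorphisms were first constructed by Shavgulidze \cite{shav88,shav97}. We need continuity of the densities and the sharp loss of derivatives, so we give a separate construction by an iteration of Nash--Moser type. The coupling of distributions by exponential races is the method of correlated sampling; see Angel and Spinka \cite{angel-spinka}. The counterexamples rely on Hjorth's theory \cite{hjorth}.

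\section{Preliminaries}

\subsection{Descriptive set theory}

Our general reference is \cite{kechris}. The \emph{C-sets} form the least $\sigma$-algebra that contains the open sets and is closed under the Suslin operation. They are universally measurable, have the Baire property, and are closed under preimages by C-measurable maps. They are also closed under category quantifiers \cite{vaught,burgess}: if $S\subseteq X\times Y$ is a C-set and $O\subseteq Y$ is open, then $\{x: S_x\text{ is comeager in }O\}$ is a C-set.

\begin{prop}\label{invariants}
Let $\pi$ be a normal form map for $(\Gamma,F)$ on $B$, and let $\mu$ be a Borel probability measure. Then there is an $(E_\Gamma,F)$-classification by countable sets on a Borel set $C\subseteq B$ with $\mu(B\setminus C)=0$.
\end{prop}

\begin{proof}
This amounts to rectangular Borel canonization of analytic sets with countable sections \cite[Section 2]{drucker}, which is easy for measures. The set
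\[
A=\{(x,z): x\in B,\ z\in\pi[B\cap\Gamma x]\}
\]
is analytic and has countable sections. By Lusin's theorem it is covered by the graphs of countably many Borel functions $g_n$. After removing a null set from $B$, all the analytic sets $\{x:(x,g_n(x))\in A\}$ become Borel. Let $\theta(x)(n)$ be $g_n(x)$ if $(x,g_n(x))\in A$, and $\pi(x)$ otherwise. The range of $\theta(x)$ is $A_x$, which depends only on $\Gamma x$ and is a nonempty subset of the $F$-class of $x$.
\end{proof}

The following is a case of the turbulence theorem \cite[Theorem 3.18 and Proposition 3.25]{hjorth}.

\begin{fact}[Hjorth]\label{turbulence}
Let $V$ be a separable Fr\'echet space, continuously included in $\R^\omega$ as a proper subspace that contains the finitely supported sequences. Let $\theta$ be a Baire measurable map from $\R^\omega$ to countable structures, with $\theta(t)\cong\theta(t')$ whenever $t-t'\in V$. Then $\theta$ maps a comeager set into a single isomorphism class.
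\end{fact}

\subsection{Exponential races}

Let $\xi_i$, for $i$ in a finite set, be independent exponential random variables of mean $1$. The \emph{winner} for a probability vector $p$ is the index $i$ minimizing $\xi_i/p(i)$. Here $\xi_i/0=\infty$, and ties are broken by a fixed order. For a fixed $p$ there is almost surely no tie for the minimum, and $i$ wins with probability $p(i)$.

\begin{lem}\label{race}
Let $p$ be a probability vector and let $\delta_i\ge0$. Outside an event of probability at most $2\sum_i\delta_i$, all probability vectors $p'$ with $|p'(i)-p(i)|\le\delta_i$ for every $i$ have the same winner.
\end{lem}

\begin{proof}
Put $a_i=\max(p(i)-\delta_i,0)$, $b_i=p(i)+\delta_i$ and $\Delta=\sum_i\delta_i$. For $a_i>0$, consider the event that $\xi_i/a_i<\xi_j/b_j$ for all $j\ne i$. On this event $i$ wins for every $p'$. Its probability is $a_i/(a_i+\sum_{j\neq i}b_j)\ge a_i/(1+\Delta)$. These events are disjoint, so their union has probability at least $(1-\Delta)/(1+\Delta)\ge1-2\Delta$.
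\end{proof}

\subsection{Norms and approximation}

Embed $M$ in some $\R^m$ and let $\iota$ be the inclusion, which is also the identity map of $M$. Fix a compactly supported smooth map $\Pi:\R^m\to\R^m$ that retracts a tubular neighborhood of $M$ onto $M$. We write $\|\cdot\|_r$ for the $C^r$ norms, and $|t|$ for the maximum norm of a finite vector. Fix an integer $l\ge2$. The constants implicit in $\lesssim$ depend only on $l$ and on these choices.

We use the following standard estimates, for integers $1\le r\le l+1$; see \cite[Appendix A]{hormander} and \cite[II.2]{hamilton}:
\begin{align}
\|v\|_s&\lesssim\|v\|_0^{1-s/r}\|v\|_r^{s/r}&&\text{for real }0\le s\le r,\label{interp}\\
\|uv\|_r&\lesssim\|u\|_r\|v\|_0+\|u\|_0\|v\|_r,\label{product}\\
\|v\circ g\|_r&\lesssim\|v\|_r+\|v\|_1\|g\|_r&&\text{if }\|g\|_1\lesssim1.\label{compose}
\end{align}
In \eqref{compose} the domain of $v$ is $M$ or $\R^m$. Moreover, there is $\eps_0>0$ such that every $C^r$ map $h:M\to M$ with $\|h-\iota\|_1\le\eps_0$ is a diffeomorphism, and
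\begin{equation}\label{inverse}
\|h^{-1}-\iota\|_r\lesssim\|h-\iota\|_r .
\end{equation}

\begin{lem}\label{approx}
For every integer $N\ge1$ there are $D_N\lesssim N^d$ and linear maps
\[
T_N:C^0(M,\R^m)\to\R^{D_N},\qquad S_N:\R^{D_N}\to C^\infty(M,\R^m)
\]
such that $|T_Nv|\le\|v\|_0$ and, for integers $r\geq 0$,
\[
\|S_Nt\|_r\lesssim N^r|t|\quad(r\le l+1),\qquad
\|v-S_NT_Nv\|_r\lesssim N^{r-l}\|v\|_l\quad(r\le l).
\]
\end{lem}

\begin{proof}
First consider scalar functions supported in a fixed compact subset of $\R^d$. Choose $\psi\in C_c^\infty(\R^d)$ with $\sum_{z\in\mathbb Z^d}\psi(y-z)=1$. Let $\ell_e$ be the tensor product Lagrange polynomials for the nodes $e\in\{0,\dots,l-1\}^d$, and put
\[
P_Nv(y)=\sum_{z\in\mathbb Z^d}\psi(Ny-z)\sum_e v\Big(\frac{z+e}{N}\Big)\ell_e(Ny-z).
\]
Only $O(N^d)$ of the sampled values can be nonzero. Let $T_N$ list them, and let $S_N$ form the sum above from such a list. The first two bounds are clear.

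The operator $P_N$ reproduces polynomials of degree less than $l$. The $r$-th derivatives of $P_Nv$ at $y$ are at most $O(N^r)$ times the maximum of $|v|$ within distance $O(1/N)$ of $y$. Subtracting from $v$ its Taylor polynomial of degree $l-1$ at $y$ gives the third bound.

On $M$, split $v$ by a fixed partition of unity subordinate to charts, and treat each coordinate of each piece as above. Multiply each result by a fixed cutoff function that is supported in the chart and equals $1$ on the support of the corresponding member of the partition. Then add the results.
\end{proof}

\section{Normal Forms from Measures on Groups}

\begin{defn}\label{densities}
Let $\Gamma\subseteq G$ be Polish groups with continuous inclusion. A Borel probability measure $\lambda$ on $G$ has \emph{continuous $\Gamma$-densities} if there are
\begin{itemize}
\item an open neighborhood $W$ of $1$ in $\Gamma$, and a separable Banach space $\mathcal C$ of bounded continuous functions on $W$, with the supremum norm;
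\item a finite Borel measure $Q$ on a standard Borel space $\Omega$;
\item Borel maps $H:\Omega\to G$ and $\Phi:\Omega\to\mathcal C$, with $0\le\Phi\le1$,
\end{itemize}
such that for every $w\in W$ and every Borel set $A\subseteq G$,
\[
\lambda\{h: wh\in A\}=\int_{H^{-1}(A)}\Phi(t)(w)\,dQ(t).
\]
\end{defn}

\begin{example}
Let $\Gamma=G$ be locally compact. Let $\lambda$ have a continuous compactly supported density $\varphi\le1$ with respect to a left Haar measure. Take $W$ relatively compact, $Q$ the Haar measure on a large compact set, $H(t)=t$ and $\Phi(t)(w)=\varphi(w^{-1}t)$. In this case theorem \ref{abstract} recovers the existence of countable sections modulo null sets.
\end{example}

The plan for proving theorem \ref{abstract} is as follows.
\begin{itemize}
\item Use $\lambda$ to attach to each point $x$ a probability measure $m_x$ on its $G$-orbit.
\item Sample a point from every $m_x$, one block of digits at a time, using the same random numbers for all $x$.
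\item Use martingale convergence to show that small elements of $\Gamma$ do not change the sample.
\item Fix the random numbers by Fubini's theorem.
\end{itemize}

\subsection{The sampling procedure}

Fix $\lambda$, $X$ and $\mu$ as in theorem \ref{abstract}, with the witnesses from definition \ref{densities}. We may assume that $X$ is a Borel subset of $2^\omega$. We identify a finite binary string $c$ with its cylinder.

For $x\in X$, let $m_x$ be the image of $\lambda$ under $h\mapsto h^{-1}x$. Let $q_x$ be the image of $Q$ under $t\mapsto H(t)^{-1}x$. Let $g_x(c)\in\mathcal C$ be the $Q$-average of $\Phi$ over $\{t:H(t)^{-1}x\in c\}$, or $0$ if $q_x(c)=0$. All of these depend on $x$ in a Borel way. Since $h^{-1}w^{-1}x=(wh)^{-1}x$, definition \ref{densities} gives
\begin{equation}\label{density}
m_{w^{-1}x}(c)=q_x(c)\,g_x(c)(w)\qquad(w\in W).
\end{equation}

For fixed $x$, the functions $z\mapsto g_x(z\res n)$ are the conditional expectations of the Bochner integrable function $\Phi$, given the first $n$ digits of $H(t)^{-1}x$. By the vector valued martingale convergence theorem \cite[V.2]{diestel-uhl}, they converge to a limit $g_x(z)\in\mathcal C$, both in norm for $q_x$-almost every $z$ and in $L^1(q_x;\mathcal C)$. By \eqref{density}, the function $z\mapsto g_x(z)(1)$ is the density of $m_x$ with respect to $q_x$. Hence
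\begin{equation}\label{positive}
m_x\le q_x,\qquad\text{and}\qquad g_x(z)(1)>0\ \text{ for $m_x$-almost every }z.
\end{equation}

The Borel functions
\[
e_n(x)=\sup_{n'>n}\int\|g_x(z\res n')-g_x(z\res n)\|\,dq_x(z)
\]
are bounded by $Q(\Omega)$ and tend to $0$ pointwise. Choose $0=n_0<n_1<\cdots$ with $\int e_{n_j}\,d\mu\le2^{-j}$ for $j\ge1$. Then $\mu$-almost every $x$ satisfies
\begin{equation}\label{summable}
\sum_je_{n_j}(x)<\infty .
\end{equation}

Call a string of length $n_j$ a \emph{node of level $j$}, and call its extensions of length $n_{j+1}$ its \emph{children}. Attach independent exponential variables $\xi_c$ to the nodes. For $y\in X$, define a branch $\pi_\xi(y)\in2^\omega$ as follows. Start at the empty node. From a node $c$, move to the child that wins the race for the vector $c'\mapsto m_y(c')/m_y(c)$. Only nodes with $m_y(c)>0$ are visited. The map $(\xi,y)\mapsto\pi_\xi(y)$ is Borel, and for each $y$ the distribution of $\pi_\xi(y)$ is $m_y$.

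\subsection{Local constancy}

\begin{lem}\label{constant}
Let $x$ satisfy \eqref{summable}. Then almost surely there is a neighborhood $U$ of $1$ in $\Gamma$ such that $\pi_\xi(w^{-1}x)=\pi_\xi(x)$ for all $w\in U$.
\end{lem}

\begin{proof}
Write $q,g$ for $q_x,g_x$. Let $b>0$ be rational, let $c$ be a node with $q(c)>0$, and put
\[
W(c,b)=\{w\in W:g(c)(w)\ge b\}.
\]
For a child $c'$ of $c$, put $p(c')=q(c')/q(c)$. If $w\in W(c,b)$, then \eqref{density} gives
\[
\left|\frac{m_{w^{-1}x}(c')}{m_{w^{-1}x}(c)}-p(c')\right|
=p(c')\,\frac{|g(c')(w)-g(c)(w)|}{g(c)(w)}
\le\frac{p(c')}{b}\,\|g(c')-g(c)\| .
\]
By lemma \ref{race}, all the points $w^{-1}x$ with $w\in W(c,b)$ make the same choice at $c$, except on an event $Z(c,b)$ of probability at most
\[
\frac2b\sum_{c'}p(c')\|g(c')-g(c)\|.
\]

The event $Z(c,b)$ depends only on the variables at the children of $c$. It is therefore independent of the event that $\pi_\xi(x)$ passes through $c$, whose probability is $m_x(c)\le q(c)$. Put $z=\pi_\xi(x)$ and sum over the nodes of level $j$. We find that $Z(z\res n_j,b)$ occurs with probability at most $2e_{n_j}(x)/b$.

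By \eqref{summable}, the Borel--Cantelli lemma and \eqref{positive}, the following hold almost surely:
\begin{enumerate}
\item for every rational $b>0$, the event $Z(z\res n_j,b)$ occurs for only finitely many $j$;
\item $g(z\res n_j)\to g(z)$ uniformly on $W$, and $g(z)(1)>0$;
\item all $\xi_c$ are positive, and none of the races that determine $z$ has a tie for the minimum.
\end{enumerate}
Fix such a $\xi$. Choose a rational $b>0$ with $g(z)(1)>2b$, and let
\[
U_0=\{w\in W:g(z)(w)>2b\}.
\]
This is an open neighborhood of $1$. By (1) and (2), there is $J$ such that for all $j\ge J$ we have $U_0\subseteq W(z\res n_j,b)$ and $Z(z\res n_j,b)$ does not occur. So if $w\in U_0$ and $\pi_\xi(w^{-1}x)$ passes through $z\res n_J$, then it follows $z$ at every later step.

Each function $w\mapsto m_{w^{-1}x}(c)$ is continuous by \eqref{density}. Hence by (3) there is a neighborhood $U\subseteq U_0$ of $1$ on which the first $J$ races also have the same winners as they do for $x$.
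\end{proof}

\begin{proof}[Proof of theorem \ref{abstract}]
Consider the set of pairs $(\xi,x)$ such that $\pi_\xi(x)\in D^{-1}x$ and $w\mapsto\pi_\xi(w^{-1}x)$ is constant near $1$. It is the intersection of an analytic set and a coanalytic set, so it is measurable. We have $m_x(D^{-1}x)=1$. By lemma \ref{constant}, the section of this set at $x$ has probability $1$ for $\mu$-almost every $x$.

By Fubini's theorem there is a $\xi$ whose section contains a $\mu$-conull Borel set $B$. Let $\pi=\pi_\xi\res B$. For each $x$, the function $\gamma\mapsto\pi(\gamma x)$ is locally constant on $\{\gamma\in\Gamma:\gamma x\in B\}$. That space is second countable, so the function has countable range.
\end{proof}

\section{Diffeomorphism Groups}

\begin{thm}\label{measure}
Let $k,l$ be integers and $1\le k\le s<l-d$. There is a Borel probability measure on $\Diff^k(M)$ that is carried by the $C^s$ diffeomorphisms and has continuous $\Diff^l(M)$-densities.
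\end{thm}

The measure is the distribution of an infinite composition $h_1h_2h_3\cdots$, where $h_j$ is drawn from a finite dimensional family of diffeomorphisms at scale $A^{-j}$. A $C^l$ diffeomorphism $w$ on the left is absorbed one factor at a time:
\[
wh_1=h_1'w_1,\qquad w_1h_2=h_2'w_2,\qquad\dots
\]
We arrange that the parameter of $h_j'$ differs from that of $h_j$ by a translation that depends only on $w$ and the earlier parameters. No Jacobian appears, so the densities can be written down.

\subsection{Absorbing one scale}

For $t\in\R^{D_N}$ put $h_N(t)=\Pi\circ(\iota+S_Nt)$. We have
\[
\Pi\circ(\iota+u)-\iota=\Big(\int_0^1D\Pi\circ(\iota+\vartheta u)\,d\vartheta\Big)u.
\]
By \eqref{product}--\eqref{inverse} and lemma \ref{approx}, there is therefore $c_1\in(0,1]$ with the following property. If $\sigma N\le c_1$ and $|t|\le3\sigma$, then $h_N(t)$ is a smooth diffeomorphism of $M$ and
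\begin{equation}\label{factor}
\|h_N(t)^{\pm1}-\iota\|_r\lesssim\sigma N^r\qquad(0\le r\le l+1).
\end{equation}
For $w\in\Diff^l(M)$ put
\[
[w]_N=\|w-\iota\|_0+N^{-l}\|w-\iota\|_l .
\]

\begin{lem}\label{step}
There is a constant $C_1\lesssim1$ with the following property. Let $1\le A\le N$, $\sigma N\le c_1$, $|t|\le2\sigma$ and $[w]_{N/A}\le\sigma$. Put
\[
a=T_N(w-\iota),\qquad w'=h_N(t)^{-1}\circ w\circ h_N(t-a).
\]
Then $[w']_N\le C_1(A^{-l}+\sigma N)\,[w]_{N/A}$.
\end{lem}

\begin{proof}
Write $\beta=[w]_{N/A}$ and $\eta=(A^{-l}+\sigma N)\beta$, and put
\[
v=w-\iota,\qquad u=S_Nt,\qquad p=S_Na,\qquad h'=h_N(t),\qquad h=h_N(t-a).
\]
Since $|a|\le\beta\le\sigma$, estimate \eqref{factor} applies to $h$ and $h'$. By \eqref{interp} and lemma \ref{approx},
\begin{gather*}
\|v\|_0,\ \|p\|_0\lesssim\beta,\qquad \|v\|_1\lesssim\beta N,\qquad \|v\|_l,\ \|p\|_l\lesssim A^{-l}\beta N^l,\\
\|v-p\|_0\lesssim A^{-l}\beta,\qquad \|u\|_r,\ \|p\|_r\lesssim\sigma N^r\quad(r\le l+1).
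\end{gather*}

We first estimate $e=w\circ h-h'$. Put
\[
B=\int_0^1D\Pi\circ(\iota+u-\vartheta p)\,d\vartheta,\qquad
B_0=\int_0^1D\Pi\circ(\iota+\vartheta v)\,d\vartheta .
\]
Then $h'-h=Bp$. Also $v=B_0v$, because $\Pi$ is the identity on $M$. Hence
\[
e=v\circ h-Bp=(v\circ h-v)+(B_0-B)v+B(v-p).
\]
We have $\|B\|_0\lesssim1$ and $\|B-B_0\|_0\lesssim\sigma$, so the second expression gives
\[
\|e\|_0\lesssim\beta N\sigma+\sigma\beta+A^{-l}\beta\lesssim\eta .
\]
Both $\|h\|_l$ and $\|B\|_l$ are $\lesssim1+\sigma N^l$. So the first expression, with \eqref{product} and \eqref{compose}, gives
\[
\|e\|_l\lesssim\|v\|_l+\|p\|_l+(\|v\|_1+\|p\|_0)\,\sigma N^l\lesssim\eta N^l .
\]

Now extend $h'^{-1}$ to a map $K:\R^m\to\R^m$, by composing with $\Pi$ and multiplying by a fixed cutoff function. By \eqref{factor}, $\|K\|_r\lesssim N^{r-1}$ for $1\le r\le l+1$. We have
\[
w'-\iota=K\circ(h'+e)-K\circ h'=B_1e,\qquad B_1=\int_0^1DK\circ(h'+\vartheta e)\,d\vartheta .
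\]
Since $\eta\lesssim\sigma$, interpolation gives $\|h'+\vartheta e\|_1\lesssim1$ and $\|h'+\vartheta e\|_l\lesssim N^{l-1}$. Thus $\|B_1\|_0\lesssim1$ and, by \eqref{compose},
\[
\|B_1\|_l\lesssim\|K\|_{l+1}+\|K\|_2N^{l-1}\lesssim N^l.
\]
By \eqref{product}, $\|w'-\iota\|_0\lesssim\eta$ and $\|w'-\iota\|_l\lesssim\eta N^l$.
\end{proof}

\subsection{Construction of the measure}

\begin{proof}[Proof of theorem \ref{measure}]
Choose $\eps>0$ with $s<l-d-2\eps$, and then an integer $A\ge2$ with $2C_1\le A^\eps$. Let $0<\tau\le\min(c_1,A^{-l})$, to be made smaller in step 1. Put $N_j=A^j$, and for $j\ge1$,
\[
\sigma_j=\tau N_j^{\,d+2\eps-l},\qquad \delta_j=\tfrac12\tau A^{-l}N_{j-1}^{\,\eps-l}.
\]
From now on $D_j$, $T_j$ and $h_j$ stand for $D_{N_j}$, $T_{N_j}$ and $h_{N_j}$. We have $\sigma_jN_j\le\tau$ and $\delta_j/\sigma_j\le\frac12N_j^{-d-\eps}$. Therefore
\begin{equation}\label{sums}
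\sum_j\sigma_jN_j^s<\infty,\qquad \sum_jD_j\,\frac{\delta_j}{\sigma_j}<\infty .
\end{equation}

\smallskip
\emph{Step 1: the infinite composition.} Let $t=(t_j)_{j\ge1}$, where $t_j\in\R^{D_j}$ and $|t_j|\le3\sigma_j$. Put $L_0=\iota$ and $L_j=h_j(t_j)^{-1}\circ L_{j-1}$. Then
\[
L_j-L_{j-1}=(h_j(t_j)^{-1}-\iota)\circ L_{j-1}.
\]
As long as $\|L_{j-1}-\iota\|_1\le\eps_0$, estimates \eqref{factor} and \eqref{compose} give
\begin{gather*}
\|L_j-L_{j-1}\|_0\lesssim\sigma_j,\qquad \|L_j-L_{j-1}\|_1\lesssim\sigma_jN_j,\\
\|L_j-L_{j-1}\|_l\lesssim\sigma_jN_j^l+\sigma_jN_j\|L_{j-1}\|_l .
\end{gather*}
Choose $\tau$ so small that the second inequality keeps $\|L_j-\iota\|_1\le\eps_0$ for all $j$.

The sequence $\sigma_jN_j$ is summable and $\sigma_jN_j^l$ grows geometrically. So the third inequality gives $\|L_j\|_l=O(\sigma_jN_j^l)$, with a constant independent of $j$. By interpolation, $\|L_j-L_{j-1}\|_s=O(\sigma_jN_j^s)$. Hence $L_j$ converges in $C^s$ to a map within $\eps_0$ of $\iota$ in $C^1$, and that map is a $C^s$ diffeomorphism. Taking inverses, we see that
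\[
H(t)=\lim_j\,h_1(t_1)\circ\cdots\circ h_j(t_j)
\]
exists in $\Diff^k(M)$, is a $C^s$ diffeomorphism, and is a Borel function of $t$.

\smallskip
\emph{Step 2: absorbing $w$.} Let
\[
W=\{w\in\Diff^l(M):[w]_1<\delta_1\},\qquad
\Omega_j=\{t\in\R^{D_j}:|t|\le\sigma_j+2\delta_j\},\qquad \Omega=\prod_j\Omega_j .
\]
For $w\in W$ and $t\in\Omega$, put $w_0=w$ and define recursively
\[
a_j=T_j(w_{j-1}-\iota),\qquad w_j=h_j(t_j)^{-1}\circ w_{j-1}\circ h_j(t_j-a_j).
\]
We claim that $[w_{j-1}]_{N_{j-1}}\le\delta_j$ for all $j$. This holds for $j=1$. If it holds for $j$, then lemma \ref{step} applies and gives
\[
[w_j]_{N_j}\le2C_1A^{-l}\delta_j\le A^{\eps-l}\delta_j=\delta_{j+1}.
\]
In particular $|a_j|\le\delta_j$, and $w_j\to\iota$ uniformly. The recursion gives
\[
h_1(t_1)\cdots h_j(t_j)\,w_j=w\,h_1(t_1-a_1)\cdots h_j(t_j-a_j).
\]
Writing $a(w,t)=(a_j)_j$ and passing to the limit, we get
\begin{equation}\label{shift}
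H(t)=w\circ H\big(t-a(w,t)\big).
\end{equation}

We record two properties of $a_j(w,t)$. First, as a function of $t$ it is continuous and depends only on $t_1,\dots,t_{j-1}$. Second, for fixed $t$ it is Lipschitz in $w$ with respect to $\|\cdot\|_0$. The latter follows by induction on $j$, because $T_j$ is bounded on $C^0$ and the diffeomorphisms in the recursion have bounded $C^1$ norms.

\smallskip
\emph{Step 3: the densities.} Let $\varphi_j:\R^{D_j}\to[0,1]$ be a Lipschitz function that equals $1$ for $|t|\le\sigma_j$ and $0$ for $|t|\ge\sigma_j+\delta_j$. Put $Z_j=\int\varphi_j\ge(2\sigma_j)^{D_j}$. Let $P_j$ be the probability measure with density $\varphi_j/Z_j$, and let $P=\prod_jP_j$. We define $\lambda$ to be the image of $P$ under $H$.

Let $Q_j$ be Lebesgue measure on $\Omega_j$ divided by $Z_j$. Then
\[
1\le Q_j(\Omega_j)\le(1+2\delta_j/\sigma_j)^{D_j}.
\]
By \eqref{sums}, $Q=\prod_jQ_j$ is a finite measure on $\Omega$, namely a constant multiple of the product of the uniform distributions. Put
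\[
\Phi(t)(w)=\prod_j\varphi_j\big(t_j-a_j(w,t)\big).
\]

Under the uniform distribution on $\Omega_j$, the probability that $|t_j|>\sigma_j-\delta_j$ is at most $3D_j\delta_j/\sigma_j$. By \eqref{sums}, $Q$-almost every $t$ has $|t_j|\le\sigma_j-\delta_j$ for all large $j$. For such $t$, all but finitely many factors of $\Phi(t)$ are identically $1$ on $W$. Hence $\Phi(t)$ lies in the space $\mathcal C$ of functions on $W$ that are uniformly continuous with respect to $\|\cdot\|_0$. Redefine $\Phi(t)=0$ for the remaining $t$.

By the Arzel\`a--Ascoli theorem, $W$ is totally bounded in $\|\cdot\|_0$, so $\mathcal C$ is a separable Banach space. The map $\Phi:\Omega\to\mathcal C$ is Borel, since each function $t\mapsto\Phi(t)(w)$ is Borel.

\smallskip
\emph{Step 4: change of variables.} Fix $w\in W$, and let $\Phi_n(t)$ be the product of the first $n$ factors. Let $\psi$ be a bounded Borel function of finitely many coordinates, and let $n$ exceed their indices. The function $\varphi_j(\,\cdot-a_j)$ is supported in $\Omega_j$, and $a_j$ depends only on earlier coordinates. Substituting $t_j-a_j$ for $t_j$ in the order $j=n,\dots,1$, we get
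\[
\int\psi\big(t-a(w,t)\big)\Phi_n(t)\,dQ(t)=\prod_{j>n}Q_j(\Omega_j)\int\psi\,dP .
\]
Let $n\to\infty$. By dominated convergence, the map $t\mapsto t-a(w,t)$ sends the measure $\Phi(t)(w)\,dQ(t)$ to $P$. By \eqref{shift}, $H$ sends the same measure to the image of $\lambda$ under $h\mapsto wh$. This is the identity required in definition \ref{densities}.
\end{proof}

\subsection{Classification on conull sets}

\begin{proof}[Proof of theorem \ref{normal-forms}]
Apply theorem \ref{abstract} to $\Gamma=\Diff^l(M)$, $G=\Diff^k(M)$ and the measure from theorem \ref{measure}. Take $D$ to be the group of $C^s$ diffeomorphisms, which is Borel in $G$.
\end{proof}

\begin{proof}[Proof of theorem \ref{classification}]
For each integer $r\ge k$, theorem \ref{normal-forms} and proposition \ref{invariants} give a $(\sim_{r+d+1},\sim_r)$-classification $\theta_r$ by countable sets on a conull Borel set. On the intersection of these sets, assign to $x$ the countable set
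\[
\{(r,\theta_r(x)(n)):r\ge k,\ n\in\omega\}.
\]
Two points receive the same set if and only if they are $\sim_r$-equivalent for every $r$.
\end{proof}

\begin{proof}[Proof of corollary \ref{smooth-conjugacy}]
Suppose that the $C^r$ diffeomorphisms commuting with $f$ are smooth, and that for every $n\ge r$ some $C^n$ diffeomorphism $h_n$ satisfies $h_nfh_n^{-1}=g$. Then $h_n^{-1}h_r$ is $C^r$ and commutes with $f$, so it is smooth. Hence $h_r$ is $C^n$ for all $n$. Thus $\sim_{<\infty}$ and $\sim_\infty$ agree on a conull set, and theorem \ref{classification} applies.
\end{proof}

\section{Counterexamples to Classification}

\subsection{A family of diffeomorphisms}

Both counterexamples use diffeomorphisms with infinitely many recognizable fixed points, whose positions serve as parameters. Fix an integer $l$ and reals $1\le b\le s\le l$, where $b<s$ if $s$ is not an integer.

Work in a chart containing the closed unit cube of $\R^d$. Choose disjoint closed balls $B_n$ in the cube, with centers $p_n$ and radii $r_n\to0$, such that
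\begin{equation}\label{radii}
\sum_nr_n^a=\infty\qquad\text{for every }a<d .
\end{equation}
For example, for each large $j$ pack the slab $2^{-j}<y_1<2^{1-j}$ with balls of radius $2^{-j^2}$. The number of balls in that slab is of order $2^{dj^2-j}$.

In $B_n$, mark the points
\[
q_{n,i}=p_n+\frac{i\,r_n}{2l+2}\,e_1\qquad(0\le i\le l+1).
\]
Fix a smooth function $\beta$ on $\R^d$ with $\beta(0)=1$, supported in the ball of radius $1/(4l+4)$. Fix $c\in(0,\frac12]$ with $c\sup\|D\beta\|\le\frac12$, and let $\chi:\R\to[0,1]$ be the nearest point map. For $t\in\R^\omega$, let $\Psi_t$ be the homeomorphism of $M$ that is the identity outside the balls and is given on $B_n$ by
\[
\Psi_t(y)=y+c\,r_n^b\,\chi(t_n)\,\beta\Big(\frac{y-p_n}{r_n}\Big)e_1 .
\]
It restricts to a smooth diffeomorphism of each $B_n$, and it fixes $q_{n,i}$ for $i\ge1$.

Choose smooth functions $\zeta_{n,i}\ge0$ with disjoint supports in the interior of $B_n$, with $\zeta_{n,i}=1$ near $q_{n,i}$. Let $f$ be the identity outside the balls, and on $B_n$ let
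\[
f(y)=y+\sum_i\eps_{n,i}\,\zeta_{n,i}(y)\,(y-q_{n,i}).
\]
Put $f_t=\Psi_t\circ f\circ\Psi_t^{-1}$. We choose the numbers $\eps_{n,i}>0$ pairwise distinct, and so small that $f_t-\mathrm{id}$ has $C^{n+1}$ norm at most $2^{-n-1}$ on $B_n$ for every value of $\chi(t_n)$. This is possible because $[0,1]$ is compact. Then $t\mapsto f_t$ is a continuous map from $\R^\omega$ to $\Diff^\infty(M)$.

\begin{lem}\label{family}
Let $t,t'\in\R^\omega$.
\begin{enumerate}
\item If $j\ge1$ is an integer and $t_n-t'_n=o(r_n^{\,j-b})$, then $\Psi_{t'}\Psi_t^{-1}$ is a $C^j$ conjugacy from $f_t$ to $f_{t'}$.
\item If $f_t\sim_sf_{t'}$, then $\chi(t_n)-\chi(t'_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) When $B_n$ is rescaled to the unit ball, the derivatives of $\Psi_t^{-1}$ of each order are bounded uniformly in $n$. So the $C^j$ norm of $\Psi_{t'}\Psi_t^{-1}-\mathrm{id}$ on $B_n$ is $O(r_n^{\,b-j}|t_n-t'_n|)$, which tends to $0$. These pieces have disjoint supports, so their sum is $C^j$. The same applies to the inverse.

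(2) The derivative of $f_t$ at the fixed point $\Psi_t(q_{n,i})$ is the scalar $1+\eps_{n,i}$. At every other fixed point the derivative is the identity, since a nonnegative smooth function has zero gradient wherever it vanishes. Hence a $C^s$ conjugacy $h$ from $f_t$ to $f_{t'}$ sends $\Psi_t(q_{n,i})$ to $\Psi_{t'}(q_{n,i})$.

Extend the first coordinate $y_1$ from the cube to a smooth function on $M$, and put
\[
u_n(\vartheta)=(y_1\circ h-y_1)(p_n+\vartheta e_1)\qquad(0\le\vartheta\le r_n/2).
\]
This function has at least $l+1$ zeros. By Rolle's theorem, each of its derivatives up to order $\lfloor s\rfloor$ has a zero. If $s$ is an integer, the derivative of order $s$ is therefore $o(1)$ as $n\to\infty$, by uniform continuity. Otherwise the derivative of order $\lfloor s\rfloor$ is $O(r_n^{s-\lfloor s\rfloor})$. In both cases, integrating gives $\sup|u_n|=o(r_n^b)$. The claim follows, because
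\[
u_n\big(c\,r_n^b\chi(t_n)\big)=c\,r_n^b\big(\chi(t'_n)-\chi(t_n)\big).\qedhere
\]
\end{proof}

\subsection{Baire category}

\begin{proof}[Proof of theorem \ref{category}]
Take $l=s=b=1$. Let $I$ consist of the sets $B$ for which $\{t:f_t\in B\}$ is meager. This is a ccc $\sigma$-ideal. Suppose that $\theta$ is a $(\sim_\infty,\sim_1)$-classification on an $I$-positive Borel set $B$, and put $A=\{t:f_t\in B\}$.

Let $V$ be the separable Fr\'echet space of sequences $g$ with $g_n=o(r_n^j)$ for all $j$. By lemma \ref{family}(1), $t-t'\in V$ implies $f_t\sim_\infty f_{t'}$. Using the Jankov--von Neumann theorem, choose for each $t\in A+V$ a point $t^*\in A\cap(t+V)$ in a Baire measurable way. Send $t$ to $\theta(f_{t^*})$, and send all points outside $A+V$ to one fixed structure.

By fact \ref{turbulence}, the structures $\theta(f_t)$ are isomorphic for a nonmeager set of $t\in A$. The corresponding $f_t$ are $C^1$ conjugate. This contradicts lemma \ref{family}(2), since for each $t'$ the set $\{t:\chi(t_n)-\chi(t'_n)\to0\}$ is meager.
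\end{proof}

\subsection{The loss of derivatives}

We need a version for measures of the continuity lemma behind Hjorth's theorem; compare \cite[Lemma 3.17]{hjorth}.

\begin{lem}\label{continuity}
Let the Polish groups $\Gamma$ and $G$ act continuously on the Polish spaces $X$ and $Y$. Let $R\subseteq X\times Y$ be a Borel set of positive measure for some finite Borel measure. Assume that for all $(x,y),(x',y')\in R$,
\[
x'\in\Gamma x\ \Rightarrow\ y'\in Gy .
\]
Then for every neighborhood $V$ of $1$ in $G$, there are a neighborhood $U$ of $1$ in $\Gamma$ and a compact set $R'\subseteq R$ of positive measure such that for all $(x,y),(x',y')\in R'$,
\[
x'\in Ux\ \Rightarrow\ y'\in Vy .
\]
\end{lem}

\begin{proof}
Let $Z$ be the $\Gamma$-saturation of the projection of $R$ to $X$. By the Jankov--von Neumann theorem there is a C-measurable map $\rho:Z\to Y$ such that for each $z\in Z$ we have $(x,\rho(z))\in R$ for some $x\in\Gamma z$. Choose an open neighborhood $V_0$ of $1$ with $V_0^{-1}V_0\subseteq V$, and a dense sequence $(g_i)$ in $G$. For $(x,y)\in R$, the sets
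\[
S_i(x,y)=\{\gamma\in\Gamma:\rho(\gamma x)\in g_iV_0y\}
\]
cover $\Gamma$. They are sections of C-sets, so one of them is comeager in a nonempty basic open set $O$.

For fixed $i$ and $O$, the pairs $(x,y)$ for which this happens form a C-set. One of these countably many sets has positive measure. Let $R'$ be a compact subset of it of positive measure, and let $U=O^{-1}O$.

Suppose that $(x,y),(x',y')\in R'$ and $x'=ux$ with $u\in U$. The open set $O\cap Ou^{-1}$ is nonempty, so it contains some $\gamma\in S_i(x',y')$ with $\gamma u\in S_i(x,y)$. Then $\rho(\gamma x')=\rho(\gamma ux)$ lies in $g_iV_0y'\cap g_iV_0y$. Hence $y'\in Vy$.
\end{proof}

\begin{proof}[Proof of theorem \ref{loss}]
Construct the family with $b>l-d$, which is possible since $s>l-d$. Let $\mu$ be the image of Lebesgue measure on $[0,1]^\omega$ under $t\mapsto f_t$. Put $\alpha_n=r_n^{\,l-b}\le1$. By \eqref{radii}, $\sum_n\alpha_n=\infty$. Let $\Gamma$ be the separable Banach space of sequences $g$ with $g_n=o(\alpha_n)$, normed by $\sup_n|g_n|/\alpha_n$.

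Suppose that some Borel set of positive measure has a $(\sim_l,\sim_s)$-classification. By lemma \ref{family}, we get a Borel set $A\subseteq[0,1]^\omega$ of positive measure and a Borel map $\theta$ on $A$ such that
\[
t-t'\in\Gamma\ \Rightarrow\ \theta(t)\cong\theta(t')\ \Rightarrow\ t-t'\in c_0 .
\]
Isomorphism is the orbit equivalence relation of the logic action of $S_\infty$, and the open subgroups of $S_\infty$ form a neighborhood basis at $1$.

First apply lemma \ref{continuity} to $\{(\theta(t),t):t\in A\}$ and the groups $S_\infty$ and $c_0$. We get an open subgroup $S\le S_\infty$ and a compact set $A_1\subseteq A$ of positive measure such that for $t,t'\in A_1$,
\[
\theta(t')\in S\theta(t)\ \Rightarrow\ \sup_n|t_n-t'_n|\le\tfrac15 .
\]
Next apply it to $\{(t,\theta(t)):t\in A_1\}$, the groups $\Gamma$ and $S_\infty$, and $V=S$. We get $\delta\in(0,1]$ and a compact set $K\subseteq A_1$ of positive measure with the following property. Call $t,t'\in K$ \emph{adjacent} if $t-t'$ is an element of $\Gamma$ of norm at most $\delta$. Then adjacent points satisfy $\theta(t')\in S\theta(t)$. Since $S$ is a group, two points joined by a chain of adjacent points of $K$ differ by at most $\frac15$ in each coordinate.

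We show that this forces $K$ to be null. Fix $n$ and the coordinates $t_i$ for $i\ge n$, and let $K'\subseteq[0,1]^n$ be the corresponding section of $K$. The components of $K'$ under adjacency are relatively open, so they are compact and finite in number. Let $J=\prod_{i<n}[0,\delta\alpha_i]$. The sets $C+J$, for distinct components $C$, are disjoint subsets of $\prod_{i<n}[0,1+\delta\alpha_i]$.

If $E\subseteq\R$ is nonempty and compact with diameter at most $\frac15$, then for $a\ge0$,
\[
\vol(E+[0,a])\ge\vol(E)+a\ge(1+5a)\vol(E).
\]
Apply this along lines, in one coordinate direction after another. Enlarging a set in one direction does not change its width in the others, so
\[
\vol(C+J)\ge\vol(C)\prod_{i<n}(1+5\delta\alpha_i).
\]
Summing over the components and using Fubini's theorem, we find that the measure of $K$ is at most
\[
\prod_{i<n}\frac{1+\delta\alpha_i}{1+5\delta\alpha_i}\le\prod_{i<n}\Big(1-\frac23\,\delta\alpha_i\Big).
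\]
This tends to $0$ as $n\to\infty$, a contradiction.
\end{proof}

Our methods leave two cases open.

\begin{problem}
\leavevmode
\begin{enumerate}
\item Does corollary \ref{smooth-conjugacy} hold without the assumption on centralizers?
\item Does theorem \ref{normal-forms} hold at the endpoint $s=l-d$?
\end{enumerate}
\end{problem}

\end{document}
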